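\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathsf M}
\newcommand{\CC}{\mathfrak C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Transport between Random Measures with Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann showed that the optimal equivariant coupling of two random measures is unique when one of them is absolutely continuous. We allow this measure to have atoms, and ask only that the position of an atom have a density given everything else. The second measure is arbitrary. We prove that all optimal couplings then agree outside a single bi-infinite path. The path is absent if the group is non-amenable. It is also absent when a point process with a Papangelou intensity is transported to any point process, and when a Poisson process is transported at a doubling cost to any independent random measure. An example shows that the path can occur in $\R^d$ for every $d$.
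\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let a group $G$ act by isometries on a connected non-compact Riemannian manifold $(M,d,m)$, freely, properly discontinuously and cocompactly. Fix a bounded fundamental region $B_0$. Let $\lambda,\mu$ be equivariant random measures on $M$ over a stationary probability space, with $\EE\lambda(B_0)=\EE\mu(B_0)=\iota\in(0,\infty)$. The cost is $c(x,y)=\vartheta(d(x,y))$, where $\vartheta$ is continuous, strictly increasing and unbounded, and $\vartheta(0)=0$. All couplings in this paper are equivariant, and they may depend on additional randomness. A coupling is \emph{optimal} if it minimizes
\[
\CC(q)=\EE\int_{B_0\times M}c\,dq .
\]
We assume throughout that the infimum $\cc$ is finite.

Huesmann \cite[Theorem 1.1]{H} proved that for $\lambda\ll m$ the optimal coupling is unique and given by a map. It is also a \emph{factor}, that is, a measurable function of $(\lambda,\mu)$. He noted that uniqueness fails for general $\lambda$, and conjectured that it holds for two independent Poisson processes on $\R^d$. We replace absolute continuity of the realizations by absolute continuity of the law. Suppose that
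\[
\lambda=\alpha+\sum_{x\in X}a_x\delta_x,\qquad \alpha\ll m,\quad a_x>0,\quad \EE|X\cap B_0|<\infty .
\]
For $x\in X$ the triple $\eta_x=(\lambda-a_x\delta_x,a_x,\mu)$ records everything except the position $x$. Disintegrate
\begin{equation}\label{campbell}
\EE\sum_{x\in X\cap B_0}F(\eta_x,x)=\iint F(\eta,z)\,k_\eta(dz)\,Q(d\eta)
\end{equation}
with probability measures $k_\eta$. We call $\lambda$ \emph{absolutely continuous in law given $\mu$} if $k_\eta\ll m$ for $Q$-almost all $\eta$. This is automatic if $\lambda\ll m$. It holds for Poisson, compound Poisson and Gibbs processes independent of $\mu$, and for any point set whose points receive independent displacements with a density. No mixing is required, and $\lambda$ may depend on $\mu$.

On the cost we assume that
\begin{equation}\label{C}
m\{z:\ c(z,y)-c(z,y')=s\}=0\qquad\text{for all }y\neq y'\text{ and }s\in\R .
\end{equation}
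This holds for $c=d^\kappa$, $\kappa>0$, unless $\kappa=\dim M=1$. If $\alpha$ is not zero we also keep the standing assumption of \cite{H}: between compactly supported measures, the first of them absolutely continuous, the optimal plan is unique and given by a map. That assumption implies \eqref{C}, as one sees by transporting part of a level set to $\{y,y'\}$.

\begin{theorem}\label{T1}
Let $\lambda$ be absolutely continuous in law given $\mu$. There are an optimal coupling $q^*$ and a graph $\LL$, both factors, with the following properties. Almost surely $\LL$ is either empty or a single bi-infinite path $\dots,x_0,y_0,x_1,y_1,\dots$ alternating between atoms of $\lambda$ and atoms of $\mu$. Every optimal coupling equals $q^*$ when $\LL$ is empty, and otherwise has the form
\[
q^*+t\sum_{i\in\Z}\big(\delta_{(x_i,y_i)}-\delta_{(x_{i+1},y_i)}\big)
\]
for a random number $t$. If $G$ is non-amenable, then $\LL$ is empty and the optimal coupling is unique.
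\end{theorem}

If one of the two measures has no atoms, there is no path. So Theorem \ref{T1} contains the uniqueness theorem of \cite{H}. For amenable groups we exclude the path by deleting points. A simple point process $\lambda$ has a \emph{Papangelou intensity given $\mu$} if there is an equivariant function $\pi\ge0$ with
\begin{equation}\label{GNZ}
\EE\sum_{x\in X}F(\lambda-\delta_x,\mu,x)=\EE\int F(\lambda,\mu,z)\,\pi(\lambda,\mu,z)\,m(dz)
\end{equation}
for all measurable $F\geq0$. This is the defining equation of Gibbs processes, and it implies absolute continuity in law. We call $\vartheta$ \emph{doubling} if $\vartheta(2r)\le D(1+\vartheta(r))$ for some $D$ and all $r$.

\begin{theorem}\label{T2}
Let $\lambda$ be a simple point process with Papangelou intensity $\pi$ given $\mu$. Assume that
\begin{itemize}
\item[(a)] $\mu$ is a point process, or
\item[(b)] $\vartheta$ is doubling, and $\pi m$ and $\lambda$ have a coupling of finite cost.
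\end{itemize}
Then the optimal coupling is unique and is a factor. In case (a) it is given by a map, which is a perfect matching if $\mu$ is simple.
\end{theorem}

\begin{corollary}\label{Cox}
Let $\lambda$ be a homogeneous Poisson process independent of $\mu$. More generally, let $\lambda$ be Poisson with intensity measure $\zeta$ conditionally on $(\zeta,\mu)$, where $\zeta\ll m$ is equivariant. If $\vartheta$ is doubling, then the optimal coupling is unique for every $\mu$. If $\mu$ is a point process, it is unique for every $\vartheta$ satisfying \eqref{C}.
\end{corollary}

The conjecture of \cite{H} is the special case in which $M=\R^d$ and $\mu$ is Poisson as well. We do not know whether doubling can be dropped from the first assertion when $G$ is amenable and $\mu$ has atoms of arbitrary mass.

One might hope that absolute continuity in law suffices for uniqueness, at least in dimension two and higher. It does not, so the path in Theorem \ref{T1} cannot be removed.

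\begin{theorem}\label{T3}
Let $M=\R^d$, $G=\Z^d$, $d\geq1$, and $c(x,y)=|x-y|^\kappa$ with $\kappa\ge\kappa_0(d)$. There are simple point processes $\lambda,\mu$ with $\cc<\infty$ and two different optimal matchings, such that $\lambda$ is absolutely continuous in law given $\mu$.
\end{theorem}

The theory of optimal equivariant couplings began with Huesmann and Sturm \cite{HS}. For concave costs and mutually singular measures, Huesmann and M\"uller \cite{HM} extended it to first marginals that charge no small sets. Holroyd, Janson and W\"astlund \cite{HJW} proved uniqueness of the minimal matching of two Poisson processes on the line for powers below one. For independent edge weights there are uniqueness theorems by Aldous \cite{A} for the assignment problem, and by Krishnan and Ray \cite{KR} and Kang and Liu \cite{KL} for monomer-dimer ground states. In the latter models a vertex may stay unmatched at finite cost, so a path of disagreement can be cut anywhere. This is not possible here, and our edge costs are not independent. Bi-infinite paths also obstruct the rounding of fractional matchings in Bowen, Kun and Sabok \cite{BKS}.

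Two of our main ideas come from disordered systems. Local modifications along a path of disagreement were used in \cite{NS,KR}. Comparing a random bulk gain with a boundary cost, and taking limits in law of energy differences, follow Aizenman and Wehr \cite{AW}. Other borrowed ideas are credited where they appear.

\subsection{Outline}
Section \ref{s:setup} fixes notation. In Section \ref{s:select} we select optimal couplings that react in a controlled way when one point is moved. Section \ref{s:lines} shows that optimal couplings differ only along disjoint paths. Section \ref{s:one} shows that there is at most one such path, which proves Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{Cox} are proved in Section \ref{s:unique}, and Theorem \ref{T3} in Section \ref{s:example}.

\section{Set-up}\label{s:setup}

Until the end of Section \ref{s:unique}, $\lambda$ is absolutely continuous in law given $\mu$.

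\subsection{Notation}
We write $\omega=(\lambda,\mu)$ and $\mu(h)=\int h\,d\mu$. The sets $gB_0$ are called \emph{tiles}. For a coupling $q$, the conditional expectation $\EE[q\mid\omega]$ is a factor coupling of the same cost. Hence $\cc$ does not depend on the additional randomness.

For an equivariant family of objects $i$ with locations in $M$, let $\MM\sum_iF_i$ be the expected sum over those located in $B_0$. The \emph{intensity} of the family is $\MM\sum_i1$. The mass transport principle says that $\MM\sum_i\sum_jF_{ij}=\MM\sum_j\sum_iF_{ij}$ for equivariant $F\geq0$; see \cite{AL,H}. In particular, an equivariant permutation of a family of finite intensity preserves its Palm measure. So Birkhoff's theorem and Poincar\'e recurrence apply along equivariant families of disjoint bi-infinite paths, which we may orient by independent coins.

From now on the elements of $X$ are called \emph{points}, and \emph{atom} means atom of $\mu$. An \emph{edge} is a pair consisting of a point and an atom. The \emph{discrete part} of a coupling $q$ is the family $p=(p_x)_{x\in X}$ given by $q(\{x\}\times\cdot)=p_x\mu$. It lies in the Hilbert space $\HH$ of equivariant families with scalar product
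\[
\langle p,p'\rangle=\MM\sum_{x\in X}\mu(p_xp'_x),
\]
and $\|p\|^2\le\iota$. A function of $(\omega,x)$ or $(\omega,x,y)$ is \emph{local} if, for some $R$, it does not depend on the points at distance more than $R$ from $x$. By martingale convergence, equivariant functions can be approximated by bounded local ones, in measure, in $L^1$ or in $\HH$.

\subsection{Moving one point}
Let $\eta^z$ be the configuration obtained from $\eta$ by placing the missing point at $z$, and put
\[
\QQ(d\eta,dz,dz')=Q(d\eta)\,k_\eta(dz)\,k_\eta(dz').
\]
Under $\QQ$ we write $\omega=\eta^z$, $\omega'=\eta^{z'}$ and
\[
f=c(z',\cdot)-c(z,\cdot).
\]
Both $\omega$ and $\omega'$ have every almost sure property of $(\lambda,\mu)$. We identify their points and edges by identifying $z$ with $z'$, and we mark objects belonging to $\omega'$ by a prime.

\begin{lemma}\label{move}
\begin{itemize}
\item[(i)] $\QQ$-almost everywhere, $\mu\{y'\neq y: f(y')=f(y)\}=0$ for every atom $y$.
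\item[(ii)] Let $\Phi$ be a measurable map from $B_0$ to a separable metric space. For $k_\eta$-almost every $z$ and all $\beta>0$, the set of $z'$ with $\operatorname{dist}(\Phi(z'),\Phi(z))<\beta$ has positive $k_\eta$-measure.
\end{itemize}
\end{lemma}
\begin{proof}
For fixed $y'$, the equation in (i) confines $z'$ to a null set by \eqref{C}. Now apply Fubini's theorem. Part (ii) says that a random variable lies in the support of its law.
\end{proof}

\subsection{Compactness and local optimality}
The next two lemmas adapt arguments of \cite{H}.

\begin{lemma}\label{compact}
Let $q^n$ be equivariant random measures on $M\times M$ with second marginals at most $\mu$, whose first marginals satisfy $\EE|\lambda^n-\lambda|(B_0)\to0$. Suppose that
\[
\limsup_n\EE\int_{B_0\times M}\vartheta\big((d(x,y)-r_n)_+\big)\,dq^n\le C<\infty
\]
for some $r_n\to0$. Then every weak limit point $p\in\HH$ of their discrete parts is the discrete part of a coupling of cost at most $C$.
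\end{lemma}
\begin{proof}
Apply Mazur's lemma to the discrete parts and to countably many test functions, normalized by the local mass of $\mu$. This gives convex combinations of tails of the sequence for which, almost surely, the discrete parts converge to $p$ and the restrictions to $(M\setminus X)\times M$ converge vaguely. For large $n$, the mass moved farther than $R>1$ has intensity at most $(C+1)/\vartheta(R-1)$. So by Fatou's lemma the two parts of the limit have first marginals $\lambda-\alpha$ and $\alpha$. The second marginal is at most $\mu$ and has intensity $\iota$, hence equals $\mu$. The cost bound follows by lower semicontinuity, after replacing $1_{B_0}$ by a function in $C_c(M)$ that is nonnegative and whose translates sum to one.
\end{proof}

On any fixed probability space, the discrete parts of optimal couplings therefore form a non-empty closed convex set $\mathcal O\subset\HH$.

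\begin{lemma}\label{generic}
All optimal couplings have the same restriction to $(M\setminus X)\times M$, and it is given by a map. If $q$ is optimal, then almost surely the edges charged by $q$ contain no cycle, and for $x\neq v$ we have $p_xp_v=0$ almost everywhere for the diffuse part of $\mu$.
\end{lemma}
\begin{proof}
Let $B$ be bounded, so that each element of $M$ lies in at most $n$ translates of $B$, for some $n$. Choose measurably and equivariantly optimal plans $\hat q_g$ between the marginals of $q|_{gB\times gB}$. The coupling $q+\frac1n\sum_g(\hat q_g-q|_{gB\times gB})$ cannot be cheaper than $q$. So $q|_{B\times B}$ is optimal between its marginals, and the support of $q$ is cyclically monotone. Apply this to the average of two optimal couplings. By the standing assumption, its part with first marginal $\alpha$ lies on a graph. This gives the first claim.

On a charged cycle, the alternating sum of the costs vanishes by cyclical monotonicity. For each of the countably many possible cycles this has probability zero, by \eqref{campbell} and \eqref{C}. Likewise, any $y,y'$ that lie in the supports of both $p_x\mu$ and $p_v\mu$ satisfy $c(x,y)-c(x,y')=c(v,y)-c(v,y')$. By \eqref{campbell}, \eqref{C} and Fubini's theorem, this almost surely fails for $\mu\otimes\mu$-almost all pairs $y\ne y'$. So the common support carries no diffuse mass.
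\end{proof}

\section{Selecting optimal couplings}\label{s:select}

In a finite transport problem, moving one point changes the optimal plan by a flow through that point. This section recovers that property in infinite volume.

\subsection{A regularized problem}
Fix a locally finite measure $\mu$, a number $K>0$ and a countable set $I$. For $x\in I$ fix numbers $a_x,\eps_x>0$ and a measurable function $b_x\geq-1$ on $M$. Assume that the sets $\{b_x<K\}$ are bounded and that each bounded set meets only finitely many of them. For $\varphi\in[-1,K]^I$ put
\begin{equation}\label{p}
p_x=\eps_x^{-1}(\varphi_x-\psi-b_x)_+,
\end{equation}
where $\psi(y)$ is the least nonnegative number for which $\sum_xp_x(y)\le1$. Thus $\psi\,(1-\sum_xp_x)=0$. We call $\varphi$ a \emph{solution} if
\begin{equation}\label{phi}
\varphi_x=K\big(1-\mu(p_x)/a_x\big)\qquad\text{for all }x\in I.
\end{equation}

\begin{lemma}\label{least}
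There is a least solution. It is the increasing limit of the least solutions for any finite index sets increasing to $I$.
\end{lemma}
\begin{proof}
The function $\psi$ is nondecreasing in $\varphi$ and $1$-Lipschitz for the supremum norm. Hence $\mu(p_x)$ is nondecreasing in $\varphi_x$ and nonincreasing in the other coordinates. It depends continuously on finitely many coordinates, and it vanishes if $\varphi_x=-1$. Given the other coordinates, \eqref{phi} therefore has a unique root $(T\varphi)_x\in[-1,K]$. The map $T$ is monotone and continuous, so its iterates, started from the constant $-1$, increase to the least solution.

The least solution for $S\subset I$ is obtained by updating only the coordinates in $S$. It increases with $S$ and stays below the least solution for $I$. Its limit is a fixed point of $T$, which proves the claim.
\end{proof}

Extremal solutions of a monotone recursion are used for a similar purpose in \cite{KL}.

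\begin{lemma}\label{compare}
Replace $b_x$ by $b_x'$ for $x$ in a finite set $N$, and let $\gamma_x=p_x'-p_x$ be the resulting change in the least solution.
\begin{itemize}
\item[(i)] For all $v\in I$ and atoms $y$ we have $|\gamma_v(y)|\,\mu\{y\}\le\sum_{x\in N}\mu(|\gamma_x|)$.
\item[(ii)] If $N=\{x\}$, then $\int_{\{b_x'-b_x<s\}}\gamma_x\,d\mu\geq-|\mu(\gamma_x)|$ for all $s$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{least} we may assume that $I$ is finite. Put $u=\varphi'-\varphi$ and $U=\psi'-\psi$. Let $\chi=1_{(r,\infty)}-1_{(r,\infty)}(0)$ for some $r\in\R$. For $v\notin N$, \eqref{p} gives $(\chi(u_v)-\chi(U))\gamma_v\geq0$. By \eqref{phi}, $\chi(u_v)\mu(\gamma_v)\le0$. Finally $\chi(U)\sum_{v\in I}\gamma_v\geq0$, because $\sum p_v'=1$ where $U>0$ and $\sum p_v=1$ where $U<0$. Together,
\begin{equation}\label{cut}
0\le\sum_{v\notin N}\int\big(\chi(u_v)-\chi(U)\big)\gamma_v\,d\mu\le\sum_{x\in N}\int\chi(U)\gamma_x\,d\mu ,
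\end{equation}
and all integrands in the middle are nonnegative.

Claim (i) is trivial for $v\in N$. If $v\notin N$ and $\gamma_v(y)\neq0$, then $u_v\neq U(y)$, and (i) follows by taking $r$ strictly between these numbers.

For (ii) put $h=u_x-(b_x'-b_x)$. Then $(\chi(h)-\chi(U))\gamma_x\geq0$, so $\mu(\chi(h)\gamma_x)\geq0$ by \eqref{cut}. Take $r=u_x-s$.
\end{proof}

\subsection{Removing the regularization}
We work on any stationary space carrying $(\lambda,\mu)$.

\begin{proposition}\label{select}
Let $w\in\HH$ be bounded, let $\bar p$ be the element of $\mathcal O$ nearest to $w$, and let $\bar q$ be the corresponding optimal coupling. There is an event of probability one with the following property. Take two outcomes in it with configurations $\eta^z$ and $\eta^{z'}$, such that $w_v=w_v'$ for all points $v$ outside a finite set $N\ni z$. Then:
\begin{itemize}
\item[(i)] $|\bar q'(e)-\bar q(e)|\le\sum_{x\in N}\mu(|\bar p_x'-\bar p_x|)$ for every edge $e$.
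\item[(ii)] If $N=\{z\}$, then $\int_A\bar p'_{z'}\,d\mu\geq\int_A\bar p_z\,d\mu$ for all sets $A=\{f<s\}$ and $A=\{f\le s\}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\eps>0$ with $\eps\|w\|_\infty\le1$. Divide the tiles equivariantly into finitely many cells of diameter at most $1/K$. Let $I$ consist of the points and of the cells charged by $\alpha$. For a point $x$ put $c_x=c(x,\cdot)$, $b_x=c_x-\eps w_x$ and $\eps_x=\eps$. For a cell $x$ put $a_x=\alpha(x)$, $b_x=c_x=\inf_{v\in x}c(v,\cdot)$ and $\eps_x=\eps^2$. The least solution is measurable and equivariant. Write $\underline\CC(p)=\MM\sum_{x\in I}\mu(c_xp_x)$.

For a cell $x$, let $\bar p_x$ be the density of $\bar q((x\setminus X)\times\cdot)$. By \eqref{p},
\[
(b_x+\eps_xp_x-\varphi_x+\psi)(\bar p_x-p_x)\geq0 .
\]
Integrate against $\mu$ and apply $\MM\sum_{x\in I}$. By mass transport the term containing $\psi$ is $\EE\int_{B_0}\psi(1-\sum p_x)\,d\mu=0$. With \eqref{phi} we obtain
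\begin{equation}\label{VI}
\underline\CC(p)+K\,\MM\sum_{x\in I}a_x\Big(1-\frac{\mu(p_x)}{a_x}\Big)^2\le\cc+\eps\langle p-w,\bar p-p\rangle+\eps^2\iota ,
\end{equation}
where the scalar product involves only the points.

Let $\lambda_x$ be the part of $\lambda$ represented by $x\in I$. By \eqref{VI} and the Cauchy--Schwarz inequality, Lemma \ref{compact} applies to the measures $\sum_xa_x^{-1}\lambda_x\otimes p_x\mu$ whenever $K\to\infty$. In particular $\liminf_{K\to\infty}\underline\CC(p)\geq\cc$ for fixed $\eps$. So we can choose $\eps_n\to0$ and $K_n\to\infty$ such that the solutions $p^n$ satisfy
\begin{equation}\label{lower}
\underline\CC(p^n)\geq\cc-\eps_n^2 .
\end{equation}
By \eqref{VI} and Lemma \ref{compact}, all weak limit points of $p^n$ lie in $\mathcal O$. By \eqref{VI} and \eqref{lower},
\[
\|p^n-\bar p\|^2\le(1+\iota)\eps_n+\langle w-\bar p,p^n-\bar p\rangle .
\]
The last term has nonpositive upper limit, since $\bar p$ is the projection of $w$ onto $\mathcal O$. Thus $p^n\to\bar p$ in $\HH$.

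Along a subsequence, almost surely, every point $x$ satisfies $p^n_x\to\bar p_x$ in $L^2(\mu)$ and $\mu(p_x^n)\to a_x$. By Scheff\'e's lemma the convergence holds in $L^1(\mu)$. On this event we pass to the limit in Lemma \ref{compare}, which gives (i). Since $b'_{z'}-b_z\to f$ uniformly, it also gives (ii) for all $s$ with $\mu\{f=s\}=0$. Monotone limits give the remaining values of $s$.
\end{proof}

\section{Reduction to lines}\label{s:lines}

In this section we show that optimal couplings can differ only along disjoint bi-infinite paths.

\subsection{Bounded circulations}
A \emph{circulation} on an oriented multigraph is a real function on the edges whose inflow and outflow agree at each vertex. The proof of the next lemma is an equivariant version of the edge walk of Lovett and Meka \cite{LM}.

\begin{lemma}\label{walk}
Let $(V,E)$ be an equivariant, locally finite, oriented multigraph, measurable for an invariant $\sigma$-field $\FF$, with finite intensities $\nu_V<\nu_E$. Let $(\xi_e)_{e\in E}$ be equivariant and, given $\FF$, independent standard Gaussian. There is an equivariant circulation $\gamma$, measurable for $\FF$ and $\xi$, with
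\[
|\gamma_e|\le1,\qquad\EE[\gamma_e\mid\FF]=0,\qquad\MM\sum_e\gamma_e\xi_e\geq\tfrac12(\nu_E-\nu_V).
\]
\end{lemma}
\begin{proof}
For an equivariant set $A\subset E$ of intensity $\nu_A$, let $P_A$ be the orthogonal projection of $\ell^2(E)$ onto the circulations supported in $A$. We first show that
\begin{equation}\label{trace}
\MM\sum_eP_A(e,e)\geq\nu_A-\nu_V .
\end{equation}
Let $T:\ell^2(V)\to\ell^2(A)$ send $h$ to the gradient of $h/\deg$. This operator is bounded, and $\ker T^*$ is the range of $P_A$. Put $B=T(T^*T+\beta)^{-1/2}$. As $\beta\downarrow0$, $BB^*$ increases to $1-P_A$ on $\ell^2(A)$. By mass transport, $\MM\sum_eBB^*(e,e)=\MM\sum_vB^*B(v,v)\le\nu_V$. This proves \eqref{trace}.

Write $\xi=\xi^1+\dots+\xi^n$ with independent Gaussian families of variance $1/n$. Put $\gamma^0=0$ and
\[
\gamma^{k+1}=\gamma^k+P_{A_k}\xi^{k+1},\qquad A_k=\{e:|\gamma_e^k|<1\}.
\]
Given the past, each coordinate of the increment is a convergent Gaussian series of variance $P_{A_k}(e,e)/n\le1/n$. The increment is a circulation supported in $A_k$. Let $v_k=\MM\sum_e(\gamma_e^k)^2$. This sequence is nondecreasing, and $\nu_{A_k}\geq\nu_E-v_k$. By orthogonality of martingale increments and \eqref{trace},
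\[
\MM\sum_e\gamma_e^n\xi_e=v_n=\frac1n\sum_{k<n}\MM\sum_eP_{A_k}(e,e)\geq\nu_E-\nu_V-v_n .
\]
So $v_n\geq(\nu_E-\nu_V)/2$. The overshoot $(|\gamma^n_e|-1)_+$ is at most the largest increment at $e$, so its conditional fourth moment is at most $3/n$. Take conditional expectations given $\FF$ and $\xi$, and then a weak $L^2$ limit as $n\to\infty$.
\end{proof}

\subsection{The support of an optimal coupling}
The \emph{core} of a coupling is the largest set of charged edges in which no vertex has degree one. The second half of the next proof is in the spirit of the isolation lemma of \cite{MVV}.

\begin{lemma}\label{core}
The core of an optimal factor coupling $q$ is almost surely a disjoint union of bi-infinite paths.
\end{lemma}
\begin{proof}
There are no cycles by Lemma \ref{generic}. Suppose that with positive probability some degree in the core exceeds two. Let $\nu<\infty$ be the intensity of the points in the core. Summing over its atoms $y$ and its points $x$,
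\[
\MM\sum_y(\deg y-1)\geq\tfrac12\MM\sum_y\deg y=\tfrac12\MM\sum_x\deg x\geq\nu ,
\]
and the left side is strictly larger than $\nu$. Let $E$ consist of the core edges of mass at least $\theta>0$, and let $V$ be the set of their endpoints. This graph is locally finite and has finite intensities. Moreover
\[
\nu_E-\nu_V\geq\MM\sum_y(\deg_Ey-1)_+-\nu ,
\]
which is positive for small $\theta$ by monotone convergence.

Attach independent standard Gaussian marks $\xi_{xy}$ to all edges. Orient the edges from points to atoms, and let $\gamma$ be the circulation on $E$ from Lemma \ref{walk}. The couplings $q\pm\theta\gamma$ have average $q$, so both are optimal. Let $p$ be the discrete part of $q+\theta\gamma$. For atoms $y$ put
\[
w_x(y)=\Lambda\,\xi_{xy}\,1\{|\xi_{xy}|\le R,\ d(x,y)\le R,\ \mu(B(x,R))\le R'\},
\]
and put $w_x=0$ elsewhere. This is a bounded element of $\HH$, and it is centred given $\omega$. Since $\MM\sum\gamma_e\xi_e>0$, we have $2\langle p,w\rangle>\iota$ if $R$, then $R'$, and then $\Lambda$ are large. Let $\bar p$ be the projection of $w$ onto $\mathcal O$, on the space with marks. From $\|\bar p-w\|\le\|p-w\|$ we get
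\begin{equation}\label{gain}
2\langle\bar p,w\rangle\geq2\langle p,w\rangle-\iota>0 .
\end{equation}

Now fix $\eta$ and the marks at its points. Let $\xi$ denote the marks at the missing point. Write $P^{z,\xi}=\bar p_z\mu$, and let $P^z$ be the average of this measure over $\xi$. By Lemma \ref{move}(ii), for almost every $z$ and every $\beta>0$, the $z'$ with $\|P^{z'}-P^z\|<\beta$ in total variation form a set of positive $k_\eta$-measure. Take a typical such $z'$ and an atom $y$. Let $A$ be $\{f<f(y)\}$ or $\{f\le f(y)\}$.

Moving the point and resampling its marks leaves $w_v$ unchanged at all other points. So Proposition \ref{select}(ii) gives $P^{z,\xi}(A)\le P^{z',\xi'}(A)$ for almost all $\xi,\xi'$. Averaging over $\xi'$ yields $P^{z,\xi}(A)-P^z(A)\le\beta$. The left side is centred, so its mean modulus is at most $2\beta$. By Lemma \ref{move}(i) the two sets $A$ differ by $\{y\}$ up to a null set. Hence $P^{z,\xi}\{y\}-P^z\{y\}$ has mean modulus at most $4\beta$.

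As $\beta$ is arbitrary, $\bar p_z(y)$ does not depend on the marks at $z$. Therefore $\langle\bar p,w\rangle=0$, which contradicts \eqref{gain}.
\end{proof}

A \emph{line} of a coupling is a bi-infinite simple path of edges whose masses are bounded away from zero.

\begin{proposition}\label{structure}
There is an optimal factor coupling $q^*$ whose lines form a disjoint family $\LL$ with the following properties.
\begin{itemize}
\item[(i)] Every line of an optimal factor coupling belongs to $\LL$.
\item[(ii)] If $q$ is optimal, then $q-q^*$ is carried by $\LL$. Along each line it has constant modulus and alternating sign.
\item[(iii)] If $\lambda,\mu$ are point processes and $\LL$ is empty, then $q^*$ is integer valued.
\end{itemize}
\end{proposition}
\begin{proof}
A countable convex combination of optimal factor couplings, with positive weights, is optimal and keeps their supports and their lines. By exhaustion we can choose $q^*$ so that both $\{p^*>0\}$ and the set of edges on its lines are maximal up to null sets. By Lemma \ref{core} the lines are components of its core, and (i) follows.

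Let $q$ be optimal. Since $\EE[q\mid\omega]$ is an optimal factor coupling, $p_x=0$ wherever $p_x^*=0$. By Lemma \ref{generic}, $\sum p_x=\sum p_x^*$, and on the diffuse part of $\mu$ at most one $p^*_x$ is non-zero. So $q-q^*$ is carried by edges charged by $q^*$, and it sums to zero at every vertex. Its support has no vertex of degree one and thus lies in the core. Along each path of the core it has alternating sign and constant modulus $t$.

On such a path $q+q^*\geq t$, and hence $\EE[q\mid\omega]+q^*\geq\EE[t\mid\omega]$. If the right side is positive, the path belongs to $\LL$ by (i). This proves (ii).

In case (iii), the edges of non-integer mass have no vertex of degree one, so they fill whole paths of the core. Along such a path the fractional parts alternate between two values $\theta$ and $1-\theta$. The path would therefore be a line.
\end{proof}

\section{At most one line}\label{s:one}

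We first show that lines survive when one point is moved. The cost accumulated along a line then fluctuates like a random walk, and two lines would allow us to profit from these fluctuations.

\subsection{Persistence}

\begin{proposition}\label{persist}
For every $\beta>0$ there are an optimal factor coupling $\bar q$ and $\theta>0$ such that the family $\LL_0$ of lines on which $\bar q\geq\theta$ has the following properties.
\begin{itemize}
\item[(i)] The points on $\LL\setminus\LL_0$ have intensity less than $\beta$.
\item[(ii)] For almost every $(\eta,z)$, the set of $z'$ with $\LL_0(\eta^{z'})=\LL_0(\eta^z)$ has positive $k_\eta$-measure.
\end{itemize}
\end{proposition}
\begin{proof}
We use no additional randomness. Let $w$ be a bounded local approximation of $p^*$, and take $\bar q$ from Proposition \ref{select}. Then $\|\bar p-p^*\|\le\|w-p^*\|$, and $|\bar q-q^*|$ is constant along each line. So (i) holds if we first choose $\theta$ small and then $w$ close to $p^*$.

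By locality, moving a point within $B_0$ changes $w$ only at a finite set $N$ of points, which depends only on $\eta$. By Lemma \ref{move}(ii) and Proposition \ref{select}(i), we have $\sup_e|\bar q'(e)-\bar q(e)|<\theta/2$ for a set of $z'$ of positive measure. For these $z'$, every line in $\LL_0(\omega)$ or in $\LL_0(\omega')$ belongs to both $\LL(\omega)$ and $\LL(\omega')$. It remains to show that a common line belongs to $\LL_0$ in both configurations or in neither.

Let $F(\omega,x)$ be the indicator that $x$ lies on a line and that one of its two edges there has $\bar q$-mass less than $\theta$. Choose local functions $F_n$ with $\sum_n\MM\sum_x|F-F_n|<\infty$. Let $\operatorname{av}_\ell$ be the two-sided Ces\`aro limit over the points of a line $\ell$. By Birkhoff's theorem, almost surely every $\ell\in\LL$ satisfies
\[
\operatorname{av}_\ell F=\lim_n\operatorname{av}_\ell F_n,\qquad \ell\in\LL_0\iff\operatorname{av}_\ell F=0 .
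\]
Moving one point changes $F_n$ at finitely many points, so it does not change $\operatorname{av}_\ell F_n$.
\end{proof}

\subsection{Excluding two lines}

\begin{proposition}\label{oneline}
Almost surely $\LL$ contains at most one line.
\end{proposition}
\begin{proof}
Suppose not. For small $\beta$, the family $\LL_0$ of Proposition \ref{persist} contains two lines with positive probability. Orient its lines by independent coins.

\emph{Step 1: links and contacts.} To each point $x_i$ on $\LL_0$ associate the \emph{link} $i$, which consists of the preceding atom $y_i^-$, the following atom $y_i^+$, and the tile containing $x_i$. Put
\[
Z_i=c(x_i,y_i^+)-c(x_i,y_i^-).
\]
Then $\MM\sum|Z_i|\le\cc/\theta$.

Consider the pairs of links on different lines whose tiles and atoms together have diameter at most $R$. For large $R$ such pairs exist with positive probability, and each link belongs to finitely many of them. Give the pairs independent uniform labels, and keep a pair if its label exceeds those of all other pairs meeting it. The kept pairs are disjoint, and we call them \emph{contacts}. Let $\nu\in(0,\infty)$ be their intensity, let $I$ be the set of their links, and put $L=\vartheta(R)$. Then $|Z_i|\le L$ for $i\in I$.

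Let $\Sigma$ consist of $\mu$, the links and the contacts. Let $\rho_i$ be the law of $Z_i$ given $\Sigma$ and $(Z_j)_{j\neq i}$. We claim that $\rho_i$ has no atoms. By equivariance we may take $x_i=z\in B_0$ and use \eqref{campbell}. Condition on $\eta$, on the family $\LL_0(\eta^z)$ with the position of $z$ suppressed, and on the coins and labels. These data determine $\Sigma$, $i$ and all $Z_j$ with $j\ne i$. By Proposition \ref{persist}(ii) they only restrict $z$ to a set of positive $k_\eta$-measure. So $z$ still has a density, and the claim follows from \eqref{C}.

\emph{Step 2: a graph of segments.} Retain each contact independently with probability $t$. For each link $i$ of a retained contact, cut its line at $y_i^-$. By recurrence, the lines that have contacts fall into finite \emph{segments}. Regard the retained contacts as vertices and the segments as oriented edges between them. Their intensities are $t\nu$ and $2t\nu$. Put $Z_e=\sum_{i\in e}Z_i$ for a segment $e$. We claim that every equivariant circulation $\gamma$ on this graph with $|\gamma|\le1$ satisfies
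\begin{equation}\label{upper}
\MM\sum_e\gamma_eZ_e\le2Lt\nu .
\end{equation}
Indeed, modify $\bar q$ by letting each $x_i$, $i\in e$, redirect the signed amount $\theta\gamma_e/3$ from $y_i^+$ to $y_i^-$. This changes the cost by $-\frac\theta3\MM\sum\gamma_eZ_e$. The second marginal changes only at the cuts. At a retained contact $\{i,j\}$, the surpluses at $y_i^-$ and $y_j^-$ are opposite and have modulus at most $2\theta/3$. If the first is positive, let $x_i$ redirect it from $y_i^-$ to $y_j^-$, and symmetrically otherwise. This costs at most $L$ per unit of mass. No edge has lost more than $\theta$, so we have a coupling. Optimality of $\bar q$ gives \eqref{upper}.

\emph{Step 3: hiding a sparse set of links.} Fix a large $n$. Give the links of $I$ new independent uniform labels $U_i\in(0,1)$, and call $i\in I$ \emph{hidden} if $U_i<nt$. Let $\FF$ be generated by $\Sigma$, the retained contacts, the labels $U_i$, and $Z_j$ for all links $j$ that are not hidden. For hidden $i$, let $\tilde\rho_i$ be the law of $Z_i$ given $\FF$. As $t\downarrow0$, the information about the other links increases to all of $(Z_j)_{j\ne i}$. Martingale convergence therefore gives, for the Wasserstein distance $W_1$,
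\begin{equation}\label{martingale}
\MM\sum_{i\text{ hidden}}W_1(\tilde\rho_i,\rho_i)=o(t).
\end{equation}
Let $s_e^2$ be the sum of the variances of $\tilde\rho_i$ over the hidden links of $e$. Put $\sigma=28L$ and call $e$ \emph{good} if $s_e\geq\sigma$. We claim that, for suitable $n$ and all small $t$, the good segments have intensity at least $\frac32t\nu$.

Start at a typical link of $I$, and let $v_1,v_2,\dots\in(0,L^2]$ be the variances of $\rho_j$ at the following links of $I$ on its line. Their Ces\`aro limit $\bar v$ is positive by Birkhoff's theorem. If the starting link is retained, its segment contains the first $\lfloor1/(10t)\rfloor$ of these links with probability at least $0.9$. Sum $v_k$ over the hidden ones among them. Given $(v_k)$, the mean of this sum tends to $n\bar v/10$, and its variance is at most $L^2$ times its mean. By Chebyshev's inequality, for large $n$ and small $t$ the sum exceeds $\sigma^2+1$ with probability at least $0.9$. By \eqref{martingale}, replacing $\rho_i$ by $\tilde\rho_i$ changes the sum over a typical segment by $o(1)$ in mean. So a fraction at least $0.8-o(1)$ of the segments is good, as claimed.

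\emph{Step 4: independent Gaussians.} We apply the Rosenblatt transformation \cite{R} in the order of the labels. For hidden $i$, let $\FF_i$ be generated by $\FF$ and the hidden $Z_j$ with $U_j<U_i$. The law $\hat\rho_i=\EE[\rho_i\mid\FF_i]$ of $Z_i$ given $\FF_i$ has no atoms. So $V_i=\hat\rho_i((-\infty,Z_i])$ is uniform given $\FF_i$. Since $V_j$ is $\FF_i$-measurable for $U_j<U_i$, the $V_i$ are independent given $\FF$.

Let $\tilde Z_i$ be the $V_i$-quantile of $\tilde\rho_i$. Then $\EE[|Z_i-\tilde Z_i|\mid\FF_i]=W_1(\hat\rho_i,\tilde\rho_i)$. By convexity of $W_1$ and \eqref{martingale},
\[
\MM\sum_{i\text{ hidden}}|Z_i-\tilde Z_i|=o(t).
\]
Let $Y_e$ be the sum of $\tilde Z_i-\EE[Z_i\mid\FF]$ over the hidden links of $e$. Then
\begin{equation}\label{approx}
\MM\sum_e\big|Z_e-\EE[Z_e\mid\FF]-Y_e\big|=o(t),
\end{equation}
and the $Y_e$ are independent given $\FF$.

By \cite{Go}, a sum of independent centred variables $\zeta_i$ with total variance $s^2>0$ has $W_1$-distance at most $s^{-2}\sum\EE|\zeta_i|^3$ from $N(0,s^2)$. Our summands are bounded by $2L$. So on the good segments we can construct equivariant variables $\xi_e,\xi_e'$, independent standard Gaussian given $\FF$, with
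\[
\EE\big[\,|Y_e-\sigma\xi_e-(s_e^2-\sigma^2)^{1/2}\xi'_e|\ \big|\ \FF\big]\le2L .
\]

\emph{Step 5: conclusion.} Lemma \ref{walk} gives a circulation $\gamma$ on the good segments with $|\gamma|\le1$ and $\MM\sum\gamma_e\xi_e\geq t\nu/4$. Given $\FF$, it is centred and independent of $\xi'$. Extend it by zero. By \eqref{approx},
\[
\MM\sum_e\gamma_eZ_e\geq\tfrac14\sigma t\nu-2L\cdot2t\nu-o(t)=3Lt\nu-o(t).
\]
For small $t$ this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{structure} and \ref{oneline}, only the last assertion remains. Suppose that the line exists with positive probability, and condition on this invariant event. Choose equivariantly a point $x(h)$ on the line for each $h\in G$. Let $\nu_n^h$ be the empirical distribution on $G$ of the tiles of the $2n+1$ consecutive points centred at $x(h)$. All $x(h)$ lie on the same line, so $\|\nu_n^h-\nu_n^{\rm id}\|_1\to0$ almost surely. The mean of $\nu_n^h$ is the left translate by $h$ of the mean of $\nu_n^{\rm id}$. This is Reiter's condition, so $G$ is amenable.
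\end{proof}

\section{Uniqueness}\label{s:unique}

We now assume the hypotheses of Theorem \ref{T2}. Suppose, for a contradiction, that the line exists with positive probability. Then $G$ is amenable.

Moving a point of the line shifts the dual potential on one half of the line relative to the other. But the potential at a point $v$ is close to the cost saved by deleting $v$. Hence the effect of the move on $v$ can be computed from the effect of deleting $v$ on the move, and this is small when $v$ is far away.

\subsection{Finite problems}
For a finite set $S\subset M$ and $K>0$ let
\[
H(S)=\min_p\sum_{x\in S}\Big[\mu\big(c(x,\cdot)p_x\big)+K\big(1-\mu(p_x)\big)\Big],
\]
where the minimum is over \emph{plans} with $p_x\geq0$, $\sum p_x\le1$ and $\mu(p_x)\le1$. By the minimax theorem,
\[
H(S)=\max_{\varphi\in[0,K]^S}\Big[\sum_x\varphi_x-\mu(\psi_\varphi)\Big],\qquad\psi_\varphi=\max_x\big(\varphi_x-c(x,\cdot)\big)_+ .
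\]
Since $\psi_{\varphi\vee\varphi'}+\psi_{\varphi\wedge\varphi'}\le\psi_\varphi+\psi_{\varphi'}$, there is a least maximizer $\varphi(S)$. We write $S\pm x$ for adding or deleting an element. For $x\in S$ put
\[
s_x(S)=\varphi_x(S)-\big(H(S)-H(S-x)\big),
\]
and let $C_x(S)$ be the least value of $\mu(c(x,\cdot)p_x)$ among optimal plans.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] We have $s_x\geq0$, and $s_x=0$ in case (a).
\item[(ii)] For $z\in S\cap B_0$ and $z'\in B_0\setminus S$ we have $H(S-z+z')-H(S)\le\Theta(C_z(S))$. Here $\Theta$ is a finite increasing function independent of $S$ and $K$, and it is affine in case (b).
\item[(iii)] In case (b), for $x\in S$ and $z\notin S$,
\[
H(S+z)-H(S)\geq\varphi_x(S)-D\big(1+c(x,z)+C_z(S+z)\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Restricting $\varphi(S)$ to $S-x$ shows that $s_x\geq0$. Equality in case (a) is a classical property of the assignment problem \cite{L}. To see it, give $x$ the mass $a\in[0,1]$. By integrality of the transportation polytope, the optimal value is affine in $a$. By the dual formula, its left derivative at $a=1$ is $\varphi_x(S)$.

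(ii) Reuse a plan attaining $C_z(S)$. Its cost grows by at most $\mu(c(z',\cdot)p_z)$. In case (a) the plan can be taken integral, which gives $\Theta(C)=\vartheta(\vartheta^{-1}(C)+\operatorname{diam}B_0)$. In case (b) we use
\begin{equation}\label{quasi}
c(x,y)\le D\big(1+c(x,z)+c(z,y)\big).
\end{equation}

(iii) Let $p$ attain $C_z(S+z)$, and put $\varphi=\varphi(S)$ and $\psi=\psi_\varphi$. For $v\in S$ we have $c(v,\cdot)\geq\varphi_v-\psi$ and $K\geq\varphi_v$. So the elements of $S$ contribute at least $H(S)+\mu(\psi p_z)$ to the cost of $p$. Hence
\[
H(S+z)-H(S)\geq\mu(\psi p_z)+K(1-\mu(p_z))\geq\varphi_x-\mu\big(c(x,\cdot)p_z\big),
\]
and \eqref{quasi} finishes the proof.
\end{proof}

For $x\in S\subset X$ and $\varphi=\varphi(S)$ define the duality gap
\[
r_x(S)=\int\big(c(x,\cdot)-\varphi_x+\psi_\varphi\big)\,p_x^*\,d\mu .
\]
The integrand is nonnegative. The first half of the next lemma expresses the convergence of finite-volume costs to $\cc$; compare \cite{H,HW}.

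\begin{lemma}\label{folner}
There are finite sets $F_n\subset G$ with $|F_nh\triangle F_n|/|F_n|\to0$ for all $h\in G$ such that, for $K=n$ and $S=X\cap F_nB_0$,
\[
\EE\sum_{x\in S}r_x(S)=o(|F_n|),\qquad\EE\sum_{x\in S}\big(C_x(S)+s_x(S)\big)=O(|F_n|).
\]
\end{lemma}
\begin{proof}
Take any right F\o lner sequence. We have
\[
0\le\sum_{x\in S}r_x\le\sum_{x\in S}\mu\big(c(x,\cdot)p_x^*\big)-H(S),
\]
and the last sum has mean $\cc|F_n|$. In particular $\EE\sum C_x\le\EE H(S)\le\cc|F_n|$.

For a lower bound on $H(S)$, take a solution $(\tilde\varphi,\tilde\psi,\tilde p)$ from the proof of Proposition \ref{select}, with $w=0$ and with parameters $\eps,\tilde K$ satisfying \eqref{lower}. By \eqref{p} and \eqref{phi} we have $0\le\tilde\varphi\le\tilde K$, $\mu(\tilde p_x)\le1$ and $\tilde\varphi_x-c(x,\cdot)\le\tilde\psi+\eps$. Also $c(x,\cdot)\tilde p_x\le(\tilde\varphi_x-\tilde\psi)\tilde p_x$. For $n\ge\tilde K$, insert $\tilde\varphi|_S$ into the dual formula. The corresponding function $\psi$ vanishes outside a fixed neighbourhood of $F_nB_0$, so
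\[
\liminf_n\frac{\EE H(S)}{|F_n|}\geq\MM\sum_x\tilde\varphi_x-\EE\int_{B_0}(\tilde\psi+\eps)\,d\mu\geq\underline\CC(\tilde p)-\eps\iota\geq\cc-\eps^2-\eps\iota .
\]
Letting $\eps\to0$ proves the first claim.

It remains to bound $\sum s_x$ in case (b). Let $\Gamma$ be a coupling of $\pi m$ and $\lambda$ of finite cost, and put $W=F_nB_0$. Integrate Lemma \ref{finite}(iii) against $\Gamma(dz,dx)$ over $W\times W$. For $z\in W$ and $x\notin W$ use $H(S+z)\geq H(S)$. Then apply \eqref{GNZ} to $H(S+z)-H(S)$ and to $C_z(S+z)$. This gives
\[
\EE\sum_{x\in S}s_x\le n\,\EE\,\Gamma\big((M\setminus W)\times W\big)+D\big(\iota+\CC(\Gamma)+\cc\big)|F_n| .
\]
Along a F\o lner sequence the expectation on the right is $o(|F_n|)$. After passing to a sufficiently sparse subsequence of the sets, the first term is at most $|F_n|$.
\end{proof}

\subsection{Limits of cost differences}
Under $\mathsf P_n$ let $K=n$ and $W=g^{-1}F_nB_0$, with $g$ uniform in $F_n$. Every bounded set lies in $W$ with probability tending to one. For each $h\in G$, the total variation distance between the laws of $W$ and $hW$ tends to zero. For fixed $\omega$ put $S=X\cap W$. For $z\in X\cap B_0$ and $z'\in B_0$ put
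\[
\Delta(\omega,z,z')=H(S-z+z')-H(S).
\]

Apply Mazur's lemma to the $\mathsf P_n$-expectations of countably many test functions on $[-\infty,\infty]$. After replacing each $\mathsf P_n$ by a convex combination of later ones, the following holds for almost every $\omega$, all $z\in X\cap B_0$ and $m$-almost all $z'\in B_0$. The laws of $s_z(S)$, $C_z(S)$ and $\Delta(\omega,z,z')$ under $\mathsf P_n$ converge, and $r_z(S)\to0$ in probability. By Lemma \ref{folner} and Fatou's lemma, the limit laws of $s_z$ and $C_z$ have finite means.

By the asymptotic invariance of $W$, the statements on $s$, $C$ and $r$ extend to all points, with equivariant limits. Let $\bar s(\omega,v)$ be the mean of the limit law of $s_v$. By \eqref{GNZ}, every almost sure property of $\omega$ also holds for all configurations $\omega-v$, $v\in X$.

Now let $(\eta,z,z')$ be $\QQ$-typical. We apply Lemma \ref{finite}(ii) to $\omega$ and to $\omega'$. It shows that the limit law of $\Delta(\omega,z,z')$ is carried by $\R$, and that it has a finite mean in case (b). The same holds for $\Delta(\omega-v,z,z')$ for every point $v$ of $\eta$. Define $\bar\Delta$ as the least median of the limit law in case (a) and as its mean in case (b), with value zero wherever this is not a real number. For points $v$ of $\eta$ put
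\[
u(v)=\big[\bar s(\omega',v)-\bar s(\omega,v)\big]+\big[\bar\Delta(\omega,z,z')-\bar\Delta(\omega-v,z,z')\big].
\]

\begin{lemma}\label{decay}
As $g$ leaves every finite subset of $G$, the maximum of $|u(v)|$ over the points $v\in gB_0$ tends to zero in $\QQ$-measure.
\end{lemma}
\begin{proof}
For the first bracket, approximate $\bar s$ in measure by a local function. The probability of a given error somewhere in $gB_0$ does not depend on $g$. The laws of $\omega$ and $\omega'$ under $\QQ$ are absolutely continuous with respect to that of $(\lambda,\mu)$. For the local function, the bracket vanishes when $g$ is far away.

For the second bracket, put $\Phi(\omega)=(\bar\Delta(\omega,x,\cdot))_{x\in X\cap B_0}$. With convergence in $m$-measure on $B_0$, it takes values in a separable metric space. Approximate it in probability by a map $\Phi_0$ that depends only on $\mu$ and on the points in a bounded set. Let $A$ be the event $\operatorname{dist}(\Phi,\Phi_0)>\beta$. By \eqref{GNZ},
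\[
\mathbb P\big(\omega-v\in A\text{ for some }v\in X\cap gB_0\big)\le\EE\Big[1_A\int_{gB_0}\pi\,dm\Big].
\]
The integrals are identically distributed and integrable. So the right side is small uniformly in $g$ when $\mathbb P(A)$ is small. Hence $\max_{v\in gB_0}\operatorname{dist}(\Phi(\omega-v),\Phi(\omega))\to0$ in probability. Since $k_\eta\ll m$, the claim follows.
\end{proof}

\begin{lemma}\label{jump}
On a set of positive $\QQ$-measure, $z$ lies on the line and $|u|$ is bounded away from zero on one of the two half-lines starting at $z$.
\end{lemma}
\begin{proof}
By Proposition \ref{persist}, on a set of positive $\QQ$-measure $z$ lies on the line of $\omega$ and the same path is the line of $\omega'$. Let $y_\pm$ be the neighbours of $z$ on it. By Lemma \ref{move}(i), $J=f(y_-)-f(y_+)\neq0$. Let $v_\pm$ be any points of the line on the side of $y_\pm$.

For each edge $(x,y)$ of the line,
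\[
0\le c(x,y)-\varphi_x(S)+\psi_{\varphi(S)}(y)\le r_x(S)/q^*(x,y)\to0
\]
in $\mathsf P_n$-probability. So $\varphi_{v_+}(S)-\varphi_{v_-}(S)$ converges to an alternating sum of edge costs, to which $z$ contributes $c(z,y_-)-c(z,y_+)$. The same holds for $S'=S-z+z'$, with $z'$ in place of $z$. Therefore
\begin{equation}\label{shift}
\big[\varphi_{v_+}(S')-\varphi_{v_+}(S)\big]-\big[\varphi_{v_-}(S')-\varphi_{v_-}(S)\big]\to J .
\end{equation}
On the other hand, the definitions give the identity
\begin{equation}\label{reciprocity}
\varphi_v(S')-\varphi_v(S)=s_v(S')-s_v(S)+\Delta(\omega,z,z')-\Delta(\omega-v,z,z').
\end{equation}

In case (a) we have $s=0$. Then \eqref{shift} and \eqref{reciprocity} show that the limit law of $\Delta(\omega-v_-,z,z')$ is the translate by $J$ of that of $\Delta(\omega-v_+,z,z')$. In case (b), take a joint subsequential limit in law of all terms, and then take expectations. In both cases $u(v_+)-u(v_-)=J$. Since $v_\pm$ were arbitrary, $|u|\geq|J|/2$ on one of the two half-lines.
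\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Call a point $z\in B_0$ of the line \emph{marked} if one of its two half-lines $\ell_z$ satisfies
\[
k_\eta\{z':\ |u|\geq\beta\text{ on }\ell_z\}\geq\beta .
\]
Here $\ell_z$ does not include $z$. Extend this definition and the choice of $\ell_z$ equivariantly. By Lemma \ref{jump}, the marked points have positive intensity for some $\beta>0$. Let $\varrho(g)$ be the expected number of marked $z\in B_0$ for which $\ell_z$ has a point in $gB_0$. This function is bounded, and it tends to zero at infinity by Lemma \ref{decay}. Hence
\begin{equation}\label{sparse}
\sum_{g,h\in F}\varrho(h^{-1}g)=o(|F|^2)\qquad\text{as }|F|\to\infty .
\end{equation}

Let $Y$ be the number of tiles $hB_0$, $h\in F$, that contain a marked point. Then $\EE Y$ is a fixed positive multiple of $|F|$. Pick one marked point in each of these tiles. They all lie on the same line, so at least $Y/2$ of their half-lines run in the same direction. Of any two such points, one lies on the half-line of the other. The sum in \eqref{sparse} is therefore at least $\EE[Y^2/8-Y/4]$, which is of order $|F|^2$. This contradiction shows that $\LL$ is empty. Proposition \ref{structure} gives the theorem.
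\end{proof}

\begin{proof}[Proof of Corollary \ref{Cox}]
By Mecke's formula, \eqref{GNZ} holds with $\pi m=\EE[\zeta\mid\omega]$. This gives the second assertion. For the first, let $q$ be a factor coupling of $\lambda$ and $\mu$ of finite cost. Then $\EE[q\mid\zeta,\mu]$ couples $\zeta$ and $\mu$ at the same cost. Glue it to $q$ along $\mu$. By \eqref{quasi}, this gives a coupling of $\zeta$ and $\lambda$ of finite cost. Its conditional expectation given $\omega$ couples $\pi m$ and $\lambda$, so case (b) applies.
\end{proof}

\section{An example of non-uniqueness}\label{s:example}

We need a path of positive density whose distant parts stay far apart. It is a lattice version of Osgood's curve \cite{O}.

\begin{lemma}\label{osgood}
There is a $\Z^d$-stationary oriented bi-infinite nearest-neighbour path $(y_i)$ in $\Z^d$, with indices defined up to a shift, such that $|i-j|\le C|y_i-y_j|^{2d}$ for all $i,j$ and a constant $C=C(d)$.
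\end{lemma}
\begin{proof}
Put $l_n=2(3^n-2^n)$, so that $l_{n+1}=3l_n+2\cdot2^n$. We construct paths $P_n$ in $[0,l_n]^d$ joining opposite corners. The path $P_0$ is a single vertex. To build $P_{n+1}$, arrange $3^d$ cubes of side $l_n$ in a grid with gaps of width $2^n$. Visit the cubes $k\in\{0,1,2\}^d$ in boustrophedon order. In cube $k$ use the mirror image of $P_n$ that crosses it in the positive $j$-th direction exactly when $\sum_{i\ne j}k_i$ is even. As in Peano's construction, the exit corner of each cube faces the entry corner of the next across a gap. Join them by a straight bridge.

For $N\geq n\geq1$, the path $P_N$ consists of copies of $P_n$ and of bridges. The corners of the cubes of these copies form a product grid with spacings at least $2^n$. The cubes are disjoint cells of this grid and the bridges are disjoint edges of it. Disjoint faces of the grid are at distance at least $2^n$. So two vertices at distance less than $2^n$ lie in one cube, on one bridge, or in a cube and on an adjacent bridge. Their indices then differ by at most $(l_n+1)^d+2^n$. This gives the stated inequality for $P_N$, uniformly in $N$.

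The path $P_N$ contains at least $3^{Nd}\geq2^{-d}(l_N+1)^d$ vertices. Move a uniform lattice point of its cube to the origin, and take a subsequential limit in law of the set of oriented edges. The limit is stationary, has no endpoints, and is non-empty with positive probability. The inequality passes to the limit and forces it to be connected. Condition on it being non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(y_i)$ be the path of Lemma \ref{osgood}. Given the path, let the $x_i$ be independent and uniform in the balls of radius $1/100$ around $(y_i+y_{i+1})/2$. Put $\lambda=\sum\delta_{x_i}$ and $\mu=\sum\delta_{y_i}$. Then $\lambda$ is absolutely continuous in law given $\mu$.

We have $c(x_i,y_j)\le1$ for $j\in\{i,i+1\}$. For all other $j$ we have $|x_i-y_j|\geq1.1$ and $|y_i-y_j|\le2|x_i-y_j|$. So for these $j$, $c(x_i,y_j)\geq1+|i-j|$ once $\kappa$ is large. The variables $Z_i=c(x_i,y_{i+1})-c(x_i,y_i)$ are independent, symmetric and bounded by one. Define $S_j$ by $S_{j+1}-S_j=Z_j$. Then
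\begin{equation}\label{dualex}
c(x_i,y_j)\geq c(x_i,y_i)+S_j-S_i\qquad\text{for all }i,j .
\end{equation}

Let $q=(q_{ij})$ be a coupling of finite cost. Then $\MM\sum_i\sum_jq_{ij}|i-j|<\infty$, so the flux
\[
\Phi=\sum_{i\le k<j}q_{ij}-\sum_{j\le k<i}q_{ij}
\]
is integrable. It does not depend on $k$, since all masses equal one. By mass transport,
\[
\MM\sum_i\sum_jq_{ij}(S_j-S_i)=\MM\sum_kZ_k\Phi .
\]
This vanishes by Birkhoff's theorem, because the Ces\`aro averages of $Z_k$ tend to zero. By \eqref{dualex},
\[
\CC(q)\geq\MM\sum_ic(x_i,y_i)=\MM\sum_ic(x_i,y_{i+1}).
\]
Hence both matchings $x_i\mapsto y_i$ and $x_i\mapsto y_{i+1}$ are optimal.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. 130 (1990).
\bibitem{A} D. Aldous, \emph{The $\zeta(2)$ limit in the random assignment problem}, Random Structures Algorithms 18 (2001).
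\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007).
\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.
\bibitem{Go} L. Goldstein, \emph{Bounds on the constant in the mean central limit theorem}, Ann. Probab. 38 (2010), 1672--1689.
\bibitem{HJW} A. E. Holroyd, S. Janson and J. W\"astlund, \emph{Minimal matchings of point processes}, Probab. Theory Related Fields 184 (2022), 571--611.
\bibitem{H} M. Huesmann, \emph{Optimal transport between random measures}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016), 196--232; arXiv:1206.3672.
\bibitem{HM} M. Huesmann and B. M\"uller, \emph{Transportation of random measures not charging small sets}, arXiv:2303.00504.
\bibitem{HS} M. Huesmann and K.-T. Sturm, \emph{Optimal transport from Lebesgue to Poisson}, Ann. Probab. 41 (2013), 2426--2478.
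\bibitem{HW} M. Huesmann and A. Wachtel, \emph{Asymptotic transportation cost of the optimal matching subject to different boundary conditions}, arXiv:2611.17066.
\bibitem{KL} M. Kang and M. Liu, \emph{Disordered monomer-dimer ground states on bipartite graphs}, arXiv:2612.23299.
\bibitem{KR} K. Krishnan and G. Ray, \emph{Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\Z^d$}, arXiv:2406.13089.
\bibitem{L} H. B. Leonard, \emph{Elicitation of honest preferences for the assignment of individuals to positions}, J. Political Economy 91 (1983).
\bibitem{LM} S. Lovett and R. Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. 44 (2015).
\bibitem{MVV} K. Mulmuley, U. Vazirani and V. Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica 7 (1987).
\bibitem{NS} C. M. Newman and D. L. Stein, \emph{Are there incongruent ground states in 2D Edwards--Anderson spin glasses?}, Comm. Math. Phys. 224 (2001).
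\bibitem{O} W. F. Osgood, \emph{A Jordan curve of positive area}, Trans. Amer. Math. Soc. 4 (1903).
\bibitem{R} M. Rosenblatt, \emph{Remarks on a multivariate transformation}, Ann. Math. Statist. 23 (1952).
\end{thebibliography}

\end{document}
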